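\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\noindent{\sc Proof}.\enspace}{\rule{2mm}{2mm}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathbf{S}^n}
\newcommand{\Rn}{\mathbf{R}^n}
\newcommand{\dirs}{\mathbf{S}^{n-1}}
\newcommand{\gs}{\mathring{g}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{C}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\CG}{\operatorname{Cap}}

\title{A Short Proof of the Wiener Test for\\ Scalar-Negative Singular Yamabe Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\sc abstract}.
Labutin proved that an open subset of the sphere carries a complete conformal metric of constant negative scalar curvature exactly when its complement is nowhere thin for a certain Bessel capacity. We give a short proof of this theorem, the same in all dimensions $n\ge3$. The main observation is that the conformal factor, once increased by a small potential and truncated, is superharmonic on the whole sphere. This bounds the length of a typical meridian across one fixed band. M\"obius dilations carry the bound to all scales.

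\bigskip
\centerline{\bf AMS subject classification: 35J60, 53A30, 31B15}

\section{Introduction}

\subsection{Singular Yamabe problem}

Let $\gs$ be the round metric on the unit sphere $\Sn$, $n\geq3$. The singular Yamabe problem asks which open sets $\Omega\subset\Sn$ carry a complete metric of constant scalar curvature conformal to $\gs$. The answer depends on the sign of the curvature and on the size of $K=\Sn\setminus\Omega$.

Nonnegative curvature forces $K$ to be small, as Schoen and Yau \cite{SY} showed. Karakhanyan \cite{Kar} characterised the scalar-flat case by the vanishing of a capacity. For recent existence results in the positive case see Li and Zhang \cite{LZ}.

Negative curvature forces $K$ to be large. The study of this case began with Loewner and Nirenberg \cite{LN}. Labutin \cite{Lab} settled it by a test of Wiener type, building on the criteria for boundary blow-up in \cite{DLG} and \cite{Lab2}. Marcus and V\'eron \cite{MV} later simplified and extended the pointwise estimates behind these criteria. Completeness, however, also requires control of lengths of curves that pass arbitrarily close to $K$. We know of no proof of the test other than the original one, and the purpose of this paper is to give a simpler one.

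\subsection{Main theorem}

Let $E\subset\Sn$ be a compact set of diameter at most $\pi/3$. Rotate it into the cap of radius $\pi/3$ about the south pole and, following \cite{Lab}, put
\[
\CS(E)=\inf\int_{\Sn}|\nabla^2\varphi|^{(n+2)/4}\,dvol_{\gs}.
\]
Here $\varphi$ runs over the smooth functions that are at least $1$ on $E$ and vanish on the northern hemisphere. Another choice of rotation changes $\CS(E)$ by a bounded factor. The capacity is extended monotonically to noncompact sets in the usual way.

\begin{theorem}[Labutin]\label{main}
Let $K\subset\Sn$, $n\geq3$, be a nonempty compact set, and let $\Omega=\Sn\setminus K$. The following are equivalent.

\noindent
(i) The set $\Omega$ carries a complete metric of constant negative scalar curvature conformal to $\gs$.

\noindent
(ii) At every point $P\in K$,
\begin{equation}\label{wiener}
\int_0^{1/2}\left(\frac{\CS(B(P,r)\cap K)}{\CS(B(P,r))}\right)^{2/(n-2)}\frac{dr}{r}=+\infty .
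\end{equation}
\end{theorem}

The assumption $K\neq\emptyset$ is tacit in \cite{Lab}; without it (ii) is vacuous and (i) is false. The set $\Omega$ may be disconnected, and completeness then refers to each component.

\subsection{Method and earlier work}

The hard implication is (i)$\Rightarrow$(ii). One must reach a point where (\ref{wiener}) fails along a curve of finite length. In \cite{Lab} the maximal solution is bounded by a sum of maximal solutions for dyadic pieces of $K$. Three estimates are then combined: a pointwise upper bound for the distant pieces, an integral bound of Moser type for the nearby piece, and a comparison of capacity with Hausdorff content, which shows that many rays avoid an exceptional set. The first two rest on a cut-off lemma, proved by smoothing $K$ and solving an auxiliary blow-up problem.

We replace the decomposition of the solution and all three estimates by one function. If $u$ is the conformal factor and $G$ is the Green operator of the conformal Laplacian, then
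\[
v=\min\{u+G\rho,\,1\}
\]
is superharmonic on all of $\Sn$ for an explicit density $\rho$, and its Riesz mass is controlled by the capacity of $K$. An arc on which $v<1$ misses $K$ and satisfies $u\le v$. So both the avoidance of $K$ and the bound on length come down to integrating the Newtonian kernel. This direction of the proof uses no maximal solution, comparison principle, boundary value problem or approximation of $K$. The function $v$, and the reduction by M\"obius dilations to a single estimate on the closed sphere, are the new points.

The other ideas are borrowed. Finding the curve by averaging over rays, and proving completeness by adding up the lengths across dyadic shells, are both from \cite{Lab}. So is the function (\ref{sub}). There it bounds the solution of an auxiliary Dirichlet problem, while we use it directly as a subsolution. Lemma~\ref{energy} is the test function argument of Baras and Pierre \cite{BP}, in a form close to \cite[Section 2]{MV}, combined with an inequality of Hedberg \cite{Hed}. Truncation is a classical way to extend a superharmonic function across a singular set. The study of Newtonian potentials along rays goes back at least to Deny \cite{Deny}; for its use in conformal geometry see \cite{Kar} and Ma and Qing \cite{MQ}.

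No result of \cite{Lab}, \cite{Lab2} or \cite{MV} is used. Besides linear elliptic theory and the Hardy--Littlewood maximal theorem, we quote three textbook properties of Bessel capacity and the existence of a blow-up solution in a smooth domain.

\subsection{Organisation of the paper}

Section 2 collects the background and proves two lemmas. Section 3 contains a lower and an upper estimate on a fixed band. Section 4 deduces Theorem~\ref{main} from them. Throughout,
\[
q=\frac{n+2}{n-2},\quad p=\frac{n+2}{4},\quad
\alpha=\frac{n-2}{2},\quad \theta=\frac{2}{n-2},\quad
\kappa=\frac{n(n-2)}4 ,
\]
so that $1/p+1/q=1$, $n-2p=\alpha$ and $\alpha\theta=1$. The letter $C$ and the signs $\lesssim$, $\gtrsim$, $\asymp$ involve positive constants that depend on $n$ alone. Unless another measure is shown, integrals are taken with respect to $dvol_{\gs}$, by default over $\Sn$. The sets $K$ and $\Omega$ are always as in Theorem~\ref{main}.

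\section{Preliminaries on the equation and capacity}

\subsection{Equation on the sphere}\label{eqsec}

We identify $\Sn$ with $\Rn\cup\{\infty\}$ by stereographic projection, the south pole being $0$. We write $|x|$ for the Euclidean norm in this chart, and $d(x,y)$ for the chordal distance on $\Sn\subset\mathbf{R}^{n+1}$. Put
\[
B=\{|x|\le1\},\qquad A=\{2\le|x|\le4\},\qquad
\Upsilon(x)=\left(\frac{2}{1+|x|^2}\right)^{\alpha}.
\]
Let $\Delta$ and $\Delta_0$ be the spherical and Euclidean Laplacians. The conformal Laplacian $\LL=-\Delta+\kappa$ and the volume element satisfy
\begin{equation}\label{cov}
\LL\Phi=-\Upsilon^{-q}\Delta_0(\Upsilon\Phi),\qquad
dvol_{\gs}=\Upsilon^{q+1}dx .
\end{equation}
The inverse of $\LL$, on functions or measures, is
\[
G\mu(x)=\gamma_n\int d(x,y)^{2-n}\,d\mu(y),\qquad \gamma_n>0 .
\]
In particular $G1=1/\kappa$ and $\int G\mu=\mu(\Sn)/\kappa$.

We call a continuous function $v$ {\it superharmonic} if $\LL v\ge0$ as a distribution. By (\ref{cov}) this means that $\Upsilon v$ is superharmonic in the usual sense in each stereographic chart. Hence the minimum of two such functions is again one. If $v$ is superharmonic on all of $\Sn$, the Riesz representation $v=G\mu$, $\mu=\LL v\geq0$, holds at every point.

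Up to a constant factor, the conformal metrics of constant negative scalar curvature on $\Omega$ are the metrics $u^{2\theta}\gs$, where $u$ is a positive solution of
\begin{equation}\label{eq}
\LL u+u^q=0\quad\text{in }\Omega .
\end{equation}
A {\it subsolution} is a $C^2$ function $w$, of any sign, with $\LL w+w_+^q\le0$.

Equation (\ref{eq}) has a {\it maximal solution} $U\ge0$, which lies above every subsolution. We recall why. On a bounded smooth domain in $\Rn$, the equation $\Delta_0u=u^q$ has a positive solution tending to $+\infty$ at the boundary \cite{LN}. Exhaust $\Omega$ by smooth open sets $D_1\Subset D_2\Subset\cdots$. Stereographic projection from a point of $K$ yields a positive solution $U_i$ of (\ref{eq}) in $D_i$ that blows up on $\partial D_i$. If $w$ is a subsolution near $\overline{D_i}$, then $w\le U_i$, since at a positive maximum of $w-U_i$ we would have
\[
0<\LL(w-U_i)\le U_i^q-w^q<0 .
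\]
Thus the $U_i$ decrease, and by interior estimates their limit is the required solution $U$. By the strong maximum principle, on each component of $\Omega$ either $U\equiv0$, or $U$ is positive and smooth.

Finally, $x\mapsto2^jx$ is a conformal diffeomorphism of $\Sn$. It carries $u^{2\theta}\gs$ on $\Omega$ to $(u^{(j)})^{2\theta}\gs$ on $2^j\Omega$, where
\[
(\Upsilon u^{(j)})(x)=2^{-\alpha j}(\Upsilon u)(2^{-j}x).
\]
By (\ref{cov}), the bijection $u\mapsto u^{(j)}$ preserves solutions and subsolutions. It therefore takes the maximal solution in $\Omega$ to the maximal solution in $2^j\Omega$.

\subsection{Capacity}

For a compact set $E\subset B$ let
\[
\CB(E)=\inf\big\{\|\psi\|_{W^{2,p}(\Rn)}^p:\ \psi\in C_0^\infty(\Rn),\ \psi\ge1\text{ on }E\big\}.
\]
Up to constants this is the Bessel capacity $C_{2,p}$. We need the following standard facts.

\begin{itemize}
\item[(C1)] Requiring $\psi$ to be supported in $\{|x|<2\}$ changes $\CB(E)$ by a bounded factor. Also $\CB(E)\asymp\CS(E)$ for $E\subset\{|x|\le1/4\}$. (Multiply by a fixed cut-off function and use Poincar\'e's inequality.)

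\item[(C2)] $\CB(tE)\asymp t^{\alpha}\CB(E)$ for $0<t\le1$. (On subsets of $B$ the Bessel capacity is comparable to the homogeneous Riesz capacity \cite[Section 5.1]{AH}.)

\item[(C3)] There is a measure $\mu\geq 0$ on $E$ with
\[
\mu(E)\asymp\CB(E),\qquad
\int_{|x|<2}\Big(\int|x-y|^{2-n}d\mu(y)\Big)^qdx\lesssim\mu(E).
\]
(Take the capacitary measure \cite[Theorem 2.2.7]{AH}. The Bessel kernel of order $2$ is comparable to $|x|^{2-n}$ for $|x|\le3$.)
\end{itemize}

Define
\[
c_j=\CB(2^jK\cap B),\qquad j=0,1,2,\dots
\]
For $P=0$ we have $B(P,r)=\{|x|<\tan(r/2)\}$. Suppose that $j\ge2$ and $2^{-j-1}<\tan(r/2)\le2^{-j}$. By (C1), (C2) and monotonicity, the ratio of capacities in (\ref{wiener}) is $\gtrsim c_{j+1}$ and $\lesssim c_j$. Hence
\begin{equation}\label{series}
(\ref{wiener})\text{ holds at }P=0
\quad\Longleftrightarrow\quad\sum_{j\geq0}c_j^\theta=+\infty .
\end{equation}

It is convenient to measure arbitrary compact sets $E\subset\Sn$ as well. Call a Lipschitz function $f\ge0$ on $\Sn$ {\it admissible} for $E$ if $Gf>1$ on $E$, and put
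\[
\CG(E)=\inf\Big\{\int f^p:\ f\text{ is admissible for }E\Big\}.
\]
Taking the maximum of admissible functions shows that $\CG$ is finitely subadditive.

\begin{lemma}\label{dilation}
We have
$\displaystyle\ \sum_{j\ge0}\CG(2^jK)^\theta\lesssim1+\sum_{j\ge0}c_j^\theta$.
\end{lemma}

\begin{proof}
{\bf 1.}
Fix $j$. Cover $\Sn$ by $S_0=B$, the shells $S_i=\{2^{i-1}\le|x|\le2^i\}$ with $1\le i\le j$, and the cap $S_{j+1}=\{2^j\le|x|\le\infty\}$. With the convention $c_{-1}=1$, we claim that
\begin{equation}\label{piece}
\CG(2^jK\cap S_i)\lesssim2^{-\alpha i}c_{j-i},\qquad 0\le i\le j+1 .
\end{equation}
The cap has radius $r\asymp2^{-j}$. Let $0\le\chi\le1$ be a Lipschitz function equal to $1$ on it and to $0$ outside the concentric cap of radius $2r$. Then $f=Cr^{-2}\chi$ is admissible for $S_{j+1}$, and $\int f^p\lesssim r^{n-2p}=r^\alpha$.

Now let $i\le j$ and $R=2^i$. Take any $\psi\in C_0^\infty(\{|x|<2\})$ with $\psi\ge1$ on $2^{j-i}K\cap B$, and set
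\[
\Phi(x)=R^{-2\alpha}\,\psi(x/R)/\Upsilon(x).
\]
Since $\Upsilon\asymp R^{-2\alpha}$ on $S_i$, we have $G|\LL\Phi|\ge\Phi\gtrsim1$ on $2^jK\cap S_i$. So $C|\LL\Phi|$ is admissible for this set. On the support of $\Phi$ we have $\Upsilon\gtrsim R^{-2\alpha}$. Using (\ref{cov}) and $q+1-pq=1-p<0$, we get
\begin{align*}
\int|\LL\Phi|^p
&=R^{-2\alpha p-2p}\int_{\Rn}|(\Delta_0\psi)(x/R)|^p\,\Upsilon(x)^{1-p}\,dx\\
&\lesssim R^{-2\alpha+n-2p}\,\|\psi\|_{W^{2,p}}^p
=R^{-\alpha}\|\psi\|_{W^{2,p}}^p .
\end{align*}
By (C1) this proves (\ref{piece}).

{\bf 2.}
Subadditivity gives
\[
\CG(2^jK)\lesssim\sum_{i=0}^{j+1}2^{-\alpha i}c_{j-i}
\lesssim\max_{0\le i\le j+1}2^{-\alpha i/2}c_{j-i}.
\]
Hence $\CG(2^jK)^\theta\lesssim\sum_{i=0}^{j+1}2^{-i/2}c_{j-i}^\theta$. Now sum over $j$.
\end{proof}

\subsection{An integral estimate}

\begin{lemma}\label{energy}
Let $u>0$ solve (\ref{eq}), let $f$ be admissible for $K$, and let $D=\{Gf<1/2\}$. Then $D\Subset\Omega$ and
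\[
\int_D(u^q+u)\lesssim\int f^p .
\]
\end{lemma}

\begin{proof}
{\bf 1.}
Let $V=Gf\in C^2(\Sn)$, and let $Mf$ be the Hardy--Littlewood maximal function of $f$ on $\Sn$. For any $\delta>0$, splitting the integral at $d(x,y)=\delta$ gives
\[
|\nabla V(x)|\lesssim\int d(x,\cdot)^{1-n}f\lesssim\delta\,Mf(x)+\delta^{-1}V(x).
\]
Minimising in $\delta$ yields Hedberg's inequality $|\nabla V|^2\lesssim V\,Mf$. Also $-\Delta V=f-\kappa V\le Mf$.

{\bf 2.}
The set $\{V\le1\}$ is a compact subset of $\Omega$. It contains $D$ and the support of $\eta=(1-V)_+^{2p}$. The function $\eta$ is $C^2$ because $2p>2$. Since $2p-2=2p/q$, step 1 gives
\begin{align*}
\Delta\eta&=-2p(1-V)_+^{2p-1}\Delta V+2p(2p-1)(1-V)_+^{2p-2}|\nabla V|^2\\
&\le C\eta^{1/q}Mf .
\end{align*}
Multiply (\ref{eq}) by $\eta$, integrate by parts, and apply Young's inequality:
\[
\int_\Omega(u^q+\kappa u)\eta=\int_\Omega u\,\Delta\eta
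\le\frac12\int_\Omega u^q\eta+C\int(Mf)^p .
\]
The lemma follows from the maximal theorem, as $\eta\ge2^{-2p}$ on $D$.
\end{proof}

\section{Capacitary estimates}

Both estimates concern the fixed band $A$, and their constants do not depend on $K$. The first will give sufficiency in Theorem~\ref{main}, and the second necessity.

\begin{theorem}\label{lower}
The maximal solution of (\ref{eq}) satisfies $U\gtrsim\CB(K\cap B)$ on $A\cap\Omega$.
\end{theorem}

\begin{proof}
Take $\mu$ from (C3) for $E=K\cap B$, and put $m=\mu(E)\lesssim1$ and $h=G\mu$. We may assume that $m>0$. Then $h\gtrsim m$ everywhere, and $h\lesssim m$ on $\{|x|\ge3/2\}$. By (C3), the integral of $h^q$ over $\{|x|<3/2\}$ is $\lesssim m$. Splitting the potential of $h^q$ over these two regions, we find
\[
G(h^q)\lesssim m^q+m\lesssim m\quad\text{on }A .
\]
For $\varepsilon>0$ the function
\begin{equation}\label{sub}
w=\varepsilon h-\varepsilon^qG(h^q)
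\end{equation}
is smooth in $\Omega$, and there $\LL w=-(\varepsilon h)^q\le-w_+^q$. Hence $U\ge w$. As $q>1$, a small $\varepsilon=\varepsilon(n)$ gives $w\gtrsim m$ on $A$.
\end{proof}

For a direction $\omega\in\dirs$, let $I_\omega=\{t\omega:2\le t\le4\}$ be the corresponding meridian arc across $A$.

\begin{theorem}\label{upper}
Let $u>0$ solve (\ref{eq}). Let $\ell(\omega)$ be the length of $I_\omega$ in the metric $u^{2\theta}\gs$, with $\ell(\omega)=+\infty$ if $I_\omega$ meets $K$. Then
\[
\int_{\dirs}\min\{\ell(\omega),1\}\,d\omega\lesssim\CG(K)^\theta .
\]
\end{theorem}

\begin{proof}
{\bf 1.}
Let $f$ be admissible for $K$, and put $m=\int f^p$ and $D=\{Gf<1/2\}$. H\"older's inequality gives $(Gf)^p\le\kappa^{1-p}G(f^p)$. So we can fix $C_0=C_0(n)$ such that $C_0G(f^p)\ge2$ outside $D$. Define
\[
\rho=u^q\mathbf{1}_D+C_0f^p,\qquad
v=\begin{cases}\min\{u+G\rho,\,1\}&\text{in }D,\\ 1&\text{in }\Sn\setminus D.\end{cases}
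\]
The density $\rho$ is bounded, so $G\rho$ is continuous. Since $G\rho\ge2$ on $\Sn\setminus D$, we have $v=1$ in a neighbourhood of that set. In $D$ we have $\LL(u+G\rho)=C_0f^p\ge0$, and everywhere $\LL1>0$. Therefore $v$ is superharmonic on all of $\Sn$, and $v=G\mu$ for a measure $\mu\ge0$. As $v\le u\mathbf{1}_D+G\rho$, Lemma~\ref{energy} gives
\begin{equation}\label{mass}
\mu(\Sn)=\kappa\int v\le\kappa\int_Du+\int\rho\lesssim m .
\end{equation}

{\bf 2.}
Let $Z\subset\dirs$ be the closed set of those $\omega$ for which $v=1$ somewhere on $I_\omega$. If $\omega\notin Z$, then $I_\omega\subset D\subset\Omega$ and $u\le v$ on $I_\omega$.

Put $s=(n-1)/(n-2)$, and note that $s\ge\theta$ because $n\ge3$. The kernel $d(\cdot,y)^{2-n}$ has finite $L^s(\Sn)$ norm, independent of $y$. Minkowski's inequality and (\ref{mass}) thus give $\|v\|_{L^s}\lesssim m$. By polar coordinates and H\"older's inequality,
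\begin{equation}\label{good}
\int_{\dirs\setminus Z}\ell(\omega)\,d\omega
\lesssim\int_Av^\theta\lesssim\|v\|_{L^s}^\theta\lesssim m^\theta .
\end{equation}

{\bf 3.}
It remains to bound the surface measure $|Z|$. Project $\Sn\subset\mathbf{R}^{n+1}$ orthogonally onto the equatorial hyperplane. A point $x\in I_\omega$ goes to $a\omega$ with $a=2|x|/(1+|x|^2)\ge8/17$. Any $y\in\Sn$ goes to $b\,\omega_y$ with $b\ge0$ and $\omega_y\in\dirs$. Then
\[
a|\omega-\omega_y|\le|a\omega-b\,\omega_y|+|a-b|\le2d(x,y).
\]
For $\omega\in Z$, choose $x\in I_\omega$ with $v(x)=1$ to obtain
\[
1=G\mu(x)\lesssim\int|\omega-\omega_y|^{2-n}\,d\mu(y).
\]
Among subsets of $\dirs$ of a given measure, the integral of $|\omega-\omega_y|^{2-n}$ is largest over a cap centred at $\omega_y$, where it is comparable to the radius. So integration over $\omega\in Z$ and (\ref{mass}) give
\[
|Z|\lesssim m\,|Z|^{1/(n-1)} .
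\]
Thus $|Z|\lesssim\min\{m^s,1\}\le m^\theta$. Add this to (\ref{good}) and take the infimum over $f$.
\end{proof}

\section{Proof of the Wiener test}

\subsection{Sufficiency}

Assume (ii), and let $U$ be the maximal solution of (\ref{eq}). Let $\gamma\colon[0,1)\to\Omega$ be a smooth curve that eventually leaves every compact subset of $\Omega$. It accumulates at some $P\in K$, and after a rotation $P=0$. For all $j$ beyond some $J$, the curve then crosses the shell $2^{-j}A$ from one boundary sphere to the other.

Theorem~\ref{lower}, applied to $2^jK$, gives $U^{(j)}\gtrsim c_j$ on $A\cap2^j\Omega$. Hence the $j$th crossing contributes $\gtrsim c_j^\theta$ to the integral of $U^\theta$ with respect to spherical arc length. The shells have disjoint interiors, so by (\ref{series})
\begin{equation}\label{infinite}
\int_\gamma U^\theta\,ds\gtrsim\sum_{j\ge J}c_j^\theta=+\infty .
\end{equation}

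Every component of $\Omega$ contains such a curve, for instance a shortest arc from one of its points to $K$. So $U$ vanishes identically on no component, and therefore $U>0$. Now (\ref{infinite}) says that every divergent curve has infinite length in the metric $U^{2\theta}\gs$. This metric is thus complete, and (i) holds.

\subsection{Necessity}

Suppose that (\ref{wiener}) fails at some $P\in K$, and rotate $P$ to $0$. Then $\sum c_j^\theta<+\infty$ by (\ref{series}). Let $u$ be any positive solution of (\ref{eq}). We show that $g=u^{2\theta}\gs$ is incomplete.

Let $\ell_j(\omega)$ be the $g$-length of $2^{-j}I_\omega$, taken to be $+\infty$ if this arc meets $K$. This is the function $\ell$ of Theorem~\ref{upper} for the solution $u^{(j)}$ outside $2^jK$. By that theorem and Lemma~\ref{dilation},
\[
\int_{\dirs}\sum_{j\ge0}\min\{\ell_j(\omega),1\}\,d\omega
\lesssim\sum_{j\ge0}\CG(2^jK)^\theta
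\lesssim1+\sum_{j\ge0}c_j^\theta<+\infty .
\]
Fix $\omega$ for which the integrand is finite. There is $J$ such that $\ell_j(\omega)<1$ for all $j\ge J$, and then $\sum_{j\ge J}\ell_j(\omega)<+\infty$. The arc
\[
\bigcup_{j\ge J}2^{-j}I_\omega=\{t\omega:\ 0<t\le2^{2-J}\}
\]
lies in $\Omega$, has finite $g$-length, and tends to $P\notin\Omega$. Hence $g$ is incomplete and (i) fails. Theorem~\ref{main} is proved.

\end{document}
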